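# Optimal contrast conditions for the volume integral equation of a negative anisotropic grating

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lechleiter and Nguyen proved a Gårding inequality for the volume integral equation of a grating with sufficiently negative contrast. For profiles with Lipschitz constant $M$, the known reflection arguments require a coefficient below about $-4M^2$. We show that $-(M+2)^2$ suffices and that no threshold smaller than $M^2$ is possible. Our threshold improves the known one for every $M>0$. The proof rests on a new quasiconformal reflection across Lipschitz graphs. For continuous lossless anisotropic materials on gratings with corners, we also obtain closed-form necessary and sufficient conditions for the Gårding inequality and for the Fredholm property.

## 1. Results

### 1.1 Setting

Let $\mathcal C=(\mathbb R/2\pi\mathbb Z)\times\mathbb R$, let $D\subset\mathcal C$ be a nonempty bounded open Lipschitz set, and put $D^e=\mathcal C\setminus\overline D$. We call $D$ *$M$-Lipschitz* ($M>0$) if near each boundary point, after a rigid motion, it is the subgraph of an $M$-Lipschitz function. Sobolev spaces on subsets of $\mathcal C$ consist of $\alpha$-quasi-periodic functions. We write $H=H^1_\alpha(D)$, with its usual inner product $\langle\cdot,\cdot\rangle$.

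Let $k>0$ with $k^2\ne(j+\alpha)^2$ for all $j\in\mathbb Z$. Let $A=\varepsilon_{\rm r}^{-1}\in L^\infty(D;\mathbb C^{2\times2})$, $Q=A-I$, and $\operatorname{Re}A=(A+A^*)/2$. As shown in [LN], TM scattering from the grating reduces to an equation in $H$ with the operator
$$
\mathcal Au=u-L_k(Q\nabla u),\qquad L_kf=\operatorname{div}\int_DG_{k,\alpha}(\cdot-y)f(y)\,dy,
$$
where $G_{k,\alpha}$ is the quasi-periodic Green's function. If $\mathcal A$ is Fredholm of index zero, uniqueness implies existence for the scattering problem.

We write $t\simeq t'$ if two sesquilinear forms differ by a compact form. A form $t$ *satisfies a Gårding inequality* if $t\simeq t'$ with $\operatorname{Re}t'(u,u)\ge c\|u\|^2$ for some $c>0$. The weighted form of the integral equation is
$$
w(u,v)=\int_D\nabla(\mathcal Au)\cdot\overline{Q\nabla v}.
$$
For Hermitian $Q\le -I$ this is, up to a compact form, the form $-a_Q(\mathcal Au,v)$ of [LN], and their weighted space is $H$ with an equivalent norm. For non-Hermitian $Q$ the weight has to be placed as above; see Remark 6.

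### 1.2 Previous results

**Rough gratings.** In the negative case $\operatorname{Re}A\le-\gamma I$, the main theorem of [LN] requires $1+\gamma>\|E\|^2$, where $E$ is an extension operator from $D$. Their estimate of $\|E\|$ for $M$-Lipschitz profiles leads to a threshold of about $8M^2$.

The best threshold in terms of $M$ that I know comes from the localized $T$-coercivity method of Bonnet-Ben Dhia, Chesnel and Ciarlet [BCC], used with the exact norm of the vertical reflection $(x_1,x_2)\mapsto(x_1,2f(x_1)-x_2)$. It is
$$
\gamma>\big(M+\sqrt{1+M^2}\big)^2\sim4M^2. \tag{1}
$$

**Exact criteria.** For scalar $C^1$ coefficients, Costabel [C] reduced the Fredholm property of the volume integral operator to that of a double layer equation; see also [CDS]. For isotropic corners the critical interval is known [CS, BCC, PP, BZ]. For real anisotropic $C^1$ coefficients and $C^2$ interfaces, H.-M. Nguyen [Ng] proved well-posedness under a complementing condition, which here reads $\det A\ne1$ on $\partial D$.

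### 1.3 New results

For $M>0$ define $P=P(M)>1$ and $N>1$ by
$$
N-\frac1N=P+\frac1P,\qquad M=N\,\frac{P-1}{P+1}. \tag{2}
$$
These equations make $M$ an increasing bijection from $P\in(1,\infty)$ onto $(0,\infty)$, so $P(M)$ is well defined. Since $N>P$, we have $M>P-2$. Since $N>P+1/P\ge(P+1)^2/(2P)$, we have $2M>P-1/P$. Hence
$$
P(M)<\min\big\{M+2,\ M+\sqrt{1+M^2}\big\}\qquad\text{for all }M>0 .
$$

**Theorem 1 (Lipschitz gratings, measurable coefficients).** *Let $D$ be $M$-Lipschitz, let $\operatorname{Re}A\le-cI$ in $D$ for some $c>0$, and let $\gamma>P(M)^2$.*

*(a) If $\operatorname{Re}A\le-\gamma I$ near $\partial D$, then $w$ satisfies a Gårding inequality and $\mathcal A$ is Fredholm of index zero. If moreover $A$ is scalar and continuous on $\overline D$, the unweighted form $-\langle\mathcal Au,v\rangle$ also satisfies a Gårding inequality.*

*(b) If $\operatorname{Re}(A^{-1})\le-\gamma I$ near $\partial D$, then $\mathcal A$ is Fredholm of index zero.*

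*(c) For every $M$ there are an $M$-Lipschitz grating and numbers $\gamma_1,\gamma_2\ge M^2$ such that $\mathcal A$ is not Fredholm for $A=-\gamma_1I$ or for $A^{-1}=-\gamma_2I$. On this grating, $w$ satisfies no Gårding inequality for any $A=-\gamma_0 I$ with $0<\gamma_0\le M^2$.*

No condition is imposed on imaginary parts. Part (b) concerns metals, where $\operatorname{Re}\varepsilon_{\rm r}$ is very negative; this regime is not covered in [LN].

The optimal threshold is therefore $M^2+O(M)$ as $M\to\infty$. I do not determine its exact value at fixed $M$.

| $M$ | previous threshold (1) | new threshold $P(M)^2$ | lower bound $M^2$ |
|---|---|---|---|
| 1 | 5.83 | 4.24 | 1 |
| 3 | 38.0 | 18.9 | 9 |
| 10 | 402 | 137 | 100 |

The main ingredient is the following quasiconformal reflection, in the sense of Ahlfors [A].

**Theorem 2.** *Let $\Gamma$ be the graph of an $M$-Lipschitz function $f:\mathbb R\to\mathbb R$, and let $G^+$, $G^-$ be the domains above and below it. There is a bi-Lipschitz involution $\Phi$ of $\mathbb R^2$ that fixes $\Gamma$ pointwise, exchanges $G^+$ and $G^-$, and satisfies*
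$$\|D\Phi\|^2\le P(M)^2\,|\det D\Phi|\quad\text{a.e.}$$

For the exact criterion, call $\partial D$ *regulated* if in its graph charts $f'$ has essential one-sided limits at every point. This includes all piecewise $C^1$ Lipschitz boundaries and allows infinitely many corners. At each $p\in\partial D$ the set $D$ then has a tangent sector, with opening $\omega\in(0,2\pi)$ and unit edge vectors $\tau_1,\tau_2$.

Let $B$ be real, symmetric, positive definite and continuous on $\overline D$. Put $T=B(p)^{-1/2}$, and let $\omega'$ be the opening of the image of the tangent sector under $T$. Define $\sigma(p)$ and $d(p)\ge0$ by
$$
\sigma(p)=\sqrt{\det B(p)},\quad \theta=2\pi-\omega,\quad\delta=\log\frac{|T\tau_2|}{|T\tau_1|},\quad
\cosh d(p)=\frac{\theta^2+\omega'^2+\delta^2}{2\theta\omega'} .
$$

**Theorem 3 (anisotropic corners).** *Let $\partial D$ be regulated and $A=-B$, with $B$ as above.*

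*(a) $\mathcal A$ is Fredholm if and only if $|\log\sigma(p)|>d(p)$ for all $p\in\partial D$. The index is then zero.*

*(b) $w$ satisfies a Gårding inequality if and only if $\log\sigma(p)>d(p)$ for all $p\in\partial D$. In that case the conclusions of Theorem 1(a) hold for every bounded $A$ with $\operatorname{Re}A=-B$.*

For a $C^1$ boundary $d=0$, so the Gårding inequality holds exactly when $\det A>1$ on $\partial D$. For a grating of axis-parallel rectangles and $A=-\operatorname{diag}(b_1,b_2)$, the Fredholm property fails exactly when
$$
\frac{1+b_1b_2}{2\sqrt{b_1b_2}}\le\frac53+\frac{\log^2(b_1/b_2)}{6\pi^2}.
$$
For $b_1=b_2$ this is the classical interval $[1/3,3]$.

## 2. Proof of Theorem 2

Put
$$
s=\frac{P-1}{P+1},\qquad\epsilon=\frac{1-s}2,\qquad\eta=\frac{1+s}2,\qquad\kappa=\frac{P^2-1}{P^2+1}=\frac{2s}{1+s^2}.
$$
Then $\epsilon+\eta=1$, $\eta-\epsilon=s$ and $\eta/\epsilon=P$. The relations (2) become
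$$
M=Ns,\qquad N-\frac1N=\frac{2(1+s^2)}{1-s^2}. \tag{3}
$$
Until Step 5 we assume that $f$ is *generic*: it is piecewise linear with finitely many breakpoints, no slope is zero, and distinct local maxima have distinct heights.

### Step 1. The surface of maximizers

For $r\ge0$ let $F(x,r)=\max_{[x-r,x+r]}f$. Let $m_-(x,r)\le m_+(x,r)$ be the smallest and largest maximizers in this window, and put
$$
\mathcal S=\{(x,r,m):r\ge0,\ m_-(x,r)\le m\le m_+(x,r)\}.
$$
Limits of maximizers are maximizers, so $\mathcal S$ is closed. We claim that
$$
m_+(x,r)\le m_-(x',r)\qquad\text{for }x<x'. \tag{4}
$$
Otherwise $m=m_+(x,r)$ and $m'=m_-(x',r)$ satisfy
$$x-r<x'-r\le m'<m\le x+r<x'+r.$$
Both points then maximize $f$ in both windows, and each is interior to one window. They are thus distinct local maxima of equal height, a contradiction.

By (4) and closedness, each slice $r=\text{const}$ of $\mathcal S$ is the graph of a nondecreasing function of $x$ with its jumps filled in. Also $|m-x|\le r$. Hence, for $0<\vartheta<1$,
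$$
\pi_\vartheta(x,r,m)=\big((1-\vartheta)x+\vartheta m,\ r\big)
$$
is a continuous proper bijection, and so a homeomorphism, of $\mathcal S$ onto $\mathbb R\times[0,\infty)$. This is Minty's parametrization of a monotone graph.

### Step 2. The faces of $\mathcal S$

Every maximizer is $x-r$, $x+r$, or one of the finitely many local maxima. So finitely many lines cut the $(x,r)$ half-plane into polygons, edges and vertices, on each of which $F$ is affine and each of $m_\pm$ equals $x-r$, $x+r$ or a fixed local maximum. By (4), $m_-=m_+$ on the open polygons and on horizontal edges. Thus $\mathcal S$ is a finite polyhedral surface, with two-dimensional faces of four types.

- **(R)** $m=x+r$. We use coordinates $(m,r)$. Here $F=f(m)$, and $f'(m)=Nt$ with $0<t\le s$.
- **(L)** $m=x-r$. This is the mirror image of (R). The maps below commute with that symmetry, so this case needs no separate treatment.
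- **(V)** $m$ is a fixed local maximum and $F$ is constant. We use coordinates $(x,r)$.
- **(J)** $m_-<m<m_+$, over an edge $x=x_0+\beta r$. We use coordinates $(m,r)$. Here $F$ depends only on $r$, and we write $dF/dr=Nt$.

On faces of type (J),
$$
t\ge0,\qquad s|\beta|\le s-t. \tag{5}
$$
Indeed, if $t=0$, both $m_\pm$ are constant along the edge, since $f$ has no flat pieces. They are not both local maxima, so one is an endpoint of the window, and $|\beta|=1$.

If $t\ne0$, neither is constant, so $m_\pm=x\pm r$. Write $f'(m_\pm)=\pm\mu_\pm$, with $0<\mu_\pm\le M$. Differentiating $F=f(x\pm r)$ gives
$$Nt=\mu_+(1+\beta)=\mu_-(1-\beta).$$
Hence $|\beta|<1$ and $0<Nt\le M(1-|\beta|)$, which is (5).

### Step 3. The reflection

Define continuous piecewise affine maps $U_\pm:\mathcal S\to\mathbb R^2$ by
$$
U_+=(\eta x+\epsilon m,\ F+\epsilon Nr),\qquad U_-=(\epsilon x+\eta m,\ F-\eta Nr).
$$
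In the coordinates of Step 2, their derivatives are
$$
\begin{array}{c|cc}
&DU_+&DU_-\\ \hline
(\mathrm R)&\begin{pmatrix}1&-\eta\\Nt&N\epsilon\end{pmatrix}&\begin{pmatrix}1&-\epsilon\\Nt&-N\eta\end{pmatrix}\\[3mm]
(\mathrm V)&\begin{pmatrix}\eta&0\\0&N\epsilon\end{pmatrix}&\begin{pmatrix}\epsilon&0\\0&-N\eta\end{pmatrix}\\[3mm]
(\mathrm J)&\begin{pmatrix}\epsilon&\eta\beta\\0&N(\epsilon+t)\end{pmatrix}&\begin{pmatrix}\eta&\epsilon\beta\\0&-N(\eta-t)\end{pmatrix}
\end{array}
$$

The maps $U_+\circ\pi_\epsilon^{-1}$ and $U_-\circ\pi_\eta^{-1}$ have the form $(y,r)\mapsto(y,h_\pm(y,r))$, where $h_\pm$ are continuous and piecewise affine and $h_\pm(y,0)=f(y)$. On each face, $\partial_rh_\pm$ equals $\det DU_\pm$ divided by the upper left entry of $DU_\pm$. Since $0\le t\le\eta-\epsilon$, the table gives
$$\partial_rh_+\ge N\epsilon,\qquad\partial_rh_-\le-N\epsilon.$$
Therefore $U_\pm$ is a homeomorphism of $\mathcal S$ onto $\overline{G^\pm}$, and the two maps agree on $r=0$.

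Set $\Phi=U_-\circ U_+^{-1}$ on $\overline{G^+}$ and $\Phi=U_+\circ U_-^{-1}$ on $\overline{G^-}$. This is a continuous, piecewise affine, orientation-reversing involution fixing $\Gamma$. The entries in the table are bounded in terms of $M$, and the determinants have modulus at least $N\epsilon^2$. So $\Phi$ has a Lipschitz constant depending only on $M$.

### Step 4. The dilatation

The singular values of a real $2\times2$ matrix $(a_{ij})$ are $\frac12|\rho_2\pm\rho_1|$, where
$$
\rho_1^2=(a_{11}+a_{22})^2+(a_{21}-a_{12})^2,\qquad\rho_2^2=(a_{11}-a_{22})^2+(a_{21}+a_{12})^2 .
$$
Their ratio is at most $P^2$ if $\rho_1\le\kappa\rho_2$. A matrix and its inverse have the same ratio, so it suffices to consider $D\Phi=DU_-(DU_+)^{-1}$.

*Type (V).* Here $D\Phi=\operatorname{diag}(1/P,-P)$, and the ratio is $P^2$.

*Type (R).* Here $D\Phi$ is a multiple of
$$
\begin{pmatrix}\epsilon(1+t)&s/N\\Nt&-\eta(1-t)\end{pmatrix}.
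$$
We need, for $0\le t\le s$,
$$
(s-t)^2+(Nt-s/N)^2\le\kappa^2\big[(1-st)^2+(Nt+s/N)^2\big].
$$
The left side minus the right side is a quadratic in $t$ with leading coefficient $1+N^2-\kappa^2(s^2+N^2)>0$. It therefore suffices to check the endpoints. At $t=s$, both sides equal $4s^2(1+s^2)^2/(1-s^2)^2$ by (3). At $t=0$, (3) gives $N^{-2}\le(1-s^2)/(1+s^2)$, so
$$s^2(1+N^{-2})\le\frac{2s^2}{1+s^2}\le\kappa^2.$$

*Type (J).* Here $D\Phi$ is a multiple of
$$
\begin{pmatrix}\eta(\epsilon+t)&-s\beta/N\\0&-\epsilon(\eta-t)\end{pmatrix}.
$$
By (5), $\rho_1\le t+(s-t)/N$, while $\rho_2\ge\frac12(1-s^2)+st$. The inequality
$$
t+\frac{s-t}N\le\kappa\Big(\frac{1-s^2}2+st\Big)
$$
is affine in $t$. It is an equality at $t=s$, and it holds at $t=0$ because $N\ge(1+s^2)/(1-s^2)$.

Thus $\|D\Phi\|^2\le-P^2\det D\Phi$ almost everywhere.

### Step 5. General $f$

Every $M$-Lipschitz $f$ is a locally uniform limit of generic $M$-Lipschitz functions $f_j$. To see this, interpolate $(1-1/j)f$ on a fine grid in $[-j,j]$, perturb the nodal values slightly, and extend affinely.

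The reflections $\Phi_j$ are uniformly Lipschitz and fix the graphs of the $f_j$. A subsequence therefore converges locally uniformly to a Lipschitz involution $\Phi$, which fixes $\Gamma$ and exchanges $G^\pm$. Along it, $D\Phi_j$ and $\det D\Phi_j$ converge weak-$*$ in $L^\infty$ to $D\Phi$ and $\det D\Phi$, by the weak continuity of Jacobians. Since $\|\cdot\|^2$ is convex, the inequality of Step 4 passes to the limit. ∎

## 3. Reduction of the integral equation to the boundary

Let $X=H_\alpha^{1/2}(\partial D)$. For a bounded, Hermitian, uniformly positive matrix function $B$ on $D$, put
$$
b(u,v)=\int_D\big(B\nabla u\cdot\overline{\nabla v}+u\bar v\big).
$$
For $g\in X$, let $R_Bg\in H$ minimize $b(u,u)$ among functions with trace $g$. It is $b$-orthogonal to $H^1_0(D)$. Set $i_B(g,h)=b(R_Bg,R_Bh)$, and define $e(g,h)$ in the same way from the $H^1(D^e)$ inner product. We abbreviate $e(g,g)=e(g)$, and likewise for $i_B$. Both forms are applied to functions through their traces.

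Both $e$ and $i_B$ are inner products giving the topology of $X$. Define the $i_B$-self-adjoint operator $S_B$ by $e(g,h)=i_B(S_Bg,h)$, and let
$$\Sigma(B)\subset(0,\infty)$$
be its essential spectrum. This set is compact and nonempty, and $\lambda\in\Sigma(B)$ exactly when the form $e-\lambda i_B$ is not Fredholm.

Call a sequence *singular* if it is weakly null and bounded away from zero. By the spectral theorem, $\max\Sigma(B)$ and $\min\Sigma(B)$ are the largest and smallest limits of $e(g_n)/i_B(g_n)$ along singular sequences.

For real $\chi\in C_c^\infty(\mathcal C)$, the product rule and Rellich's theorem give $b(\chi u,v)\simeq b(u,\chi v)$. Since $i_B(\chi g,h)=b(\chi R_Bg,R_Bh)$, and similarly for $e$, it follows that
$$
i_B(\chi g,h)\simeq i_B(g,\chi h),\qquad e(\chi g,h)\simeq e(g,\chi h). \tag{6}
$$

On $H$ we use the equivalent inner product $[u,v]=\langle u,v\rangle+e(u,v)$.

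**Lemma 4.** *Define $\mathcal A_0$ by $[\mathcal A_0u,v]=[u,v]+\int_DQ\nabla u\cdot\overline{\nabla v}$. Then $\mathcal A-\mathcal A_0$ is compact. Consequently*
$$
[\mathcal Au,v]\simeq\int_DA\nabla u\cdot\overline{\nabla v}+e(u,v), \tag{7}
$$
$$
w(u,v)\simeq[\mathcal A_0u,\mathcal A_0v]-[\mathcal A_0u,v]. \tag{8}
$$

*Proof.* As in [LN], we compare with the wave number $\mathrm i$. For $f\in L^2(D)^2$, the function $z=L_{\mathrm i}f$ satisfies
$$\langle z,\psi\rangle_{H^1(\mathcal C)}=-\int_Df\cdot\overline{\nabla\psi}\qquad\text{for all }\psi\in H^1_\alpha(\mathcal C).$$
Take for $\psi$ the extension of $v\in H$ of minimal norm. This gives $[z,v]=-\int_Df\cdot\overline{\nabla v}$, so $\mathcal A_0=I-L_{\mathrm i}(Q\nabla\cdot)$.

On all of $\mathcal C$ we have $\Delta(L_kf-L_{\mathrm i}f)=-k^2L_kf-L_{\mathrm i}f$. By interior regularity, $L_k-L_{\mathrm i}$ maps $L^2(D)^2$ boundedly into $H^2(D)$, hence compactly into $H$.

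Now (7) follows from Rellich's theorem. Formula (8) follows from $\int_D\nabla z\cdot\overline{Q\nabla v}=[z,(\mathcal A_0-I)v]$ with $z=\mathcal A_0u$. ∎

**Proposition 5.** *Let $\operatorname{Re}A\le-cI$ with $c>0$. Put $B=-\operatorname{Re}A$ and $B'=(-\operatorname{Re}A^{-1})^{-1}=AB^{-1}A^*$.*

*(a) If $\max\Sigma(B)<1$, all conclusions of Theorem 1(a) hold.*

*(b) If $\min\Sigma(B')>1$, then $\mathcal A$ is Fredholm of index zero.*

*(c) Let $A$ be Hermitian. Then $\mathcal A$ is Fredholm if and only if $1\notin\Sigma(B)$, and the index is then zero. The form $w$ satisfies a Gårding inequality if and only if $\max\Sigma(B)<1$.*

*Proof.* (a) Choose $\vartheta$ with $\max\Sigma(B)<\vartheta<1$. Modulo compact forms, $e(u)\le\vartheta\, i_B(u)\le\vartheta\, b(u,u)$. By (7), $-[\mathcal Au,v]$ satisfies a Gårding inequality. Hence $\mathcal A$ is Fredholm of index zero, and by (8) $w$ satisfies a Gårding inequality.

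Now let $Q=qI$ with $q\in C(\overline D)$. Define operators on $H$ by
$$\langle Yu,v\rangle=[u,v],\qquad\langle\Theta_qu,v\rangle=\int_Dq\nabla u\cdot\overline{\nabla v}.$$
Then $\mathcal A_0=I+Y^{-1}\Theta_q$. For real $\chi\in C_c^\infty(\mathcal C)$, the operator $\Theta_\chi$ is self-adjoint and differs from multiplication by $\chi$ by a compact operator. So (6) gives
$$
\langle Y\Theta_\chi u,v\rangle\simeq[\chi u,v]\simeq[u,\chi v]\simeq\langle\Theta_\chi Yu,v\rangle .
$$
By linearity and uniform approximation, $\Theta_q$ commutes with $Y$ modulo compact operators. Hence $\mathcal A_0$ commutes with $Y^{1/2}$ modulo compact operators. Thus
$$\langle\mathcal Au,v\rangle\simeq[\mathcal A_0Y^{-1/2}u,Y^{-1/2}v],$$
which gives the unweighted inequality.

(b) We use $T$-coercivity as in [BCC]. Let $z=R_{B'}(u|_{\partial D})$ and $\mathsf Tu=2z-u$. Then $\mathsf T^2=I$, and $\mathsf T$ preserves traces. Choose $\vartheta$ with $1<\vartheta^{-1}<\min\Sigma(B')$. Since $A^*B'^{-1}A=B$,
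$$
2|A\nabla u\cdot\overline{\nabla z}|\le\vartheta\,B\nabla u\cdot\overline{\nabla u}+\vartheta^{-1}B'\nabla z\cdot\overline{\nabla z}.
$$
By (7), modulo compact forms,
$$
\operatorname{Re}[\mathcal Au,\mathsf Tu]\ge(1-\vartheta)\,b(u,u)+e(u)-\vartheta^{-1}i_{B'}(u)\ge(1-\vartheta)\,b(u,u).
$$
So $\mathcal A$ is the sum of an isomorphism and a compact operator.

(c) By (7), $[\mathcal A\cdot,\cdot]\simeq e-b$. On $H=H^1_0(D)\oplus R_BX$ this form is block diagonal, with blocks $-b$ and $e-i_B$. The first block is invertible and both are Hermitian. This proves the first claim.

Suppose $w$ satisfies a Gårding inequality. The operator $\mathcal A_0$ is self-adjoint for $[\cdot,\cdot]$, and $\mathcal A_0\le I$. By (8), $\mu^2-\mu>0$ for every $\mu$ in its essential spectrum, so every such $\mu$ is negative. Thus $b-e$ satisfies a Gårding inequality. Restricting to $R_BX$ gives $\max\Sigma(B)<1$. The converse is (a). ∎

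**Remark 6.** The hypothesis $1+\gamma>\|E\|^2$ of [LN] gives $\max\Sigma(B)\le(\|E\|^2-1)/\gamma<1$. So it is a special case of (a).

The arXiv version of [LN] uses $\int_DQ\nabla(\mathcal Au)\cdot\overline{\nabla v}$ for non-Hermitian $Q$ as well. That form need not satisfy a Gårding inequality. Take a constant $Q=qI$ and a singular sequence $u_n\in H_0^1(D)$. Lemma 4 gives $\mathcal Au_n=(1+q)u_n+o(1)$, and $\operatorname{Re}\big(q(1+q)\big)<0$ when $|\operatorname{Im}q|$ is large. This is the reason for our definition of $w$.

### Localization

**Lemma 7.** *If $\lambda\in\Sigma(B)$, there is $p\in\partial D$ with the following property. For every neighbourhood $W$ of $p$ there is a singular sequence $g_n$, supported in a fixed compact subset of $W$, with $e(g_n)/i_B(g_n)\to\lambda$.*

*Proof.* Put $t=e-\lambda i_B$. By Weyl's criterion there is a singular sequence with $\|t(g_n,\cdot)\|\to0$. By (6), also $\|t(\chi g_n,\cdot)\|\to0$ for every real $\chi\in C_c^\infty(\mathcal C)$.

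If the lemma fails, we can cover $\partial D$ by finitely many neighbourhoods that carry no sequence as stated. Take a subordinate partition of unity $\chi_j$. For some $j$, a subsequence of $\chi_jg_n$ is singular. Its quotient tends to $\lambda$, a contradiction. ∎

Let $\Gamma$ be a Lipschitz graph with sides $G^\pm$, and let $B_0$ be a constant positive matrix. For compactly supported $g\in H^{1/2}(\Gamma)$ put
$$
\mathcal E^+(g)=\min\int_{G^+}|\nabla u|^2,\qquad\mathcal E^-_{B_0}(g)=\min\int_{G^-}B_0\nabla u\cdot\overline{\nabla u},
$$
where the minima are over $u\in H^1_{\rm loc}(\overline{G^\pm})$ with trace $g$.

**Lemma 8.** *Let $\Psi$ be a bi-Lipschitz chart on a small disc $W$, mapping $D\cap W$ into $G^-$ and $D^e\cap W$ into $G^+$. Let $g_n$ be weakly null in $X$ and supported in a fixed compact subset of $W$. Write $\tilde u=u\circ\Psi^{-1}$. If*
$$\int_DB\nabla u\cdot\overline{\nabla u}\le C\int_{G^-}B_0\nabla\tilde u\cdot\overline{\nabla\tilde u}$$
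*for all $u\in H$ supported in $W$, then $i_B(g_n)\le C\,\mathcal E_{B_0}^-(\tilde g_n)+o(1)$. The same holds with both inequalities reversed, and likewise for $e$ and $\mathcal E^+$.*

*Proof.* Each minimizer depends linearly on its boundary data. It also depends boundedly on them in $H^1$ of bounded sets; for the model problems this follows from Poincaré's inequality. So the minimizers for $g_n$ and $\tilde g_n$ tend to zero in $L^2$ of bounded sets.

Multiply a minimizer by a fixed cutoff $0\le\chi\le1$ that is supported in the chart and equals $1$ near the supports of the data. The trace is unchanged, and the gradient energy increases by at most $o(1)$. Transported by $\Psi$ or $\Psi^{-1}$, the product is a competitor in the other minimization problem, and its $L^2$ norm is $o(1)$. ∎

## 4. Proof of Theorem 1

**Parts (a) and (b).** Composition with the map $\Phi$ of Theorem 2 preserves traces and multiplies the Dirichlet integral by at most $P^2$. Hence, for every $M$-Lipschitz graph,
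$$P^{-2}\mathcal E_I^-\le\mathcal E^+\le P^2\mathcal E_I^-.$$
Apply Lemma 8 with $\Psi$ a rigid motion, to weakly null sequences supported near a boundary point.

In case (a), $B\ge\gamma I$ near $\partial D$, so $e(g_n)\le P^2\gamma^{-1}i_B(g_n)+o(1)$. Lemma 7 gives $\max\Sigma(B)\le P^2/\gamma<1$.

In case (b), $B'\le\gamma^{-1}I$ near $\partial D$, so $i_{B'}(g_n)\le P^2\gamma^{-1}e(g_n)+o(1)$. Lemma 7 gives $\min\Sigma(B')\ge\gamma/P^2>1$.

Proposition 5 completes both cases.

**Part (c).** We use sawteeth at shrinking scales, a device also used in [CWS] for the double layer operator on $L^2$.

For $n\ge2$, choose disjoint closed intervals $I_n\subset(0,\pi)$ of lengths $2nh_n$, with $Mh_n<1/2$. On $I_n$, let the graph of $f$ consist of $n$ adjacent isosceles teeth of base $2h_n$ and height $Mh_n$. Put $f=0$ elsewhere in $[0,\pi]$, and extend $f$ to an odd $2\pi$-periodic function. Then
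$$D=\{-1<x_2<f(x_1)\}$$
is $M$-Lipschitz.

Let $u_n=(-1)^jx_2$ on the $j$th tooth over $I_n$, and $u_n=0$ on the rest of one period of $D$. Then $u_n\in H$ and
$$
i_I(u_n)\le\|u_n\|_H^2=(1+o(1))\,nMh_n^2 .
$$
At height $y\in(0,Mh_n)$, the gap between two adjacent teeth has width $2y/M$, and the values of $u_n$ at its ends differ by $2y$. By the Cauchy–Schwarz inequality, any $H^1$ extension $v$ satisfies $\int|\partial_1v|^2dx_1\ge2My$ across the gap, for almost every $y$. Therefore
$$
e(u_n)\ge(n-1)\int_0^{Mh_n}2My\,dy=(n-1)M^3h_n^2 .
$$
The functions $u_n/\|u_n\|_H$ are orthonormal, so their traces are weakly null. By the last estimate these traces form a singular sequence, and $\max\Sigma(I)\ge M^2$.

The functions $u_n(-x)$ live in $D^e$. The same computation with the two sides exchanged gives $\min\Sigma(I)\le M^{-2}$.

For $\gamma_0>0$ and weakly null $g_n$, Rellich's theorem gives $i_{\gamma_0I}(g_n)=\gamma_0\,i_I(g_n)+o(1)$. So the maximum and minimum of $\Sigma(\gamma_0I)$ are those of $\Sigma(I)$ divided by $\gamma_0$. Part (c) now follows from Proposition 5(c), with $\gamma_1=\max\Sigma(I)$ and $\gamma_2=1/\min\Sigma(I)$. ∎

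## 5. Proof of Theorem 3

By Proposition 5 it suffices to prove
$$
\Sigma(B)=\bigcup_{p\in\partial D}\ \sigma(p)^{-1}\big[\exp(-d(p)),\ \exp d(p)\big]. \tag{9}
$$

Fix $p\in\partial D$ and a graph chart with $p=0$. Let $f_0(x_1)=f'(0\pm)x_1$ for $\pm x_1\ge0$. The subgraph $G^-$ of $f_0$ is the tangent sector. The bi-Lipschitz map
$$\Psi(x)=\big(x_1,\ x_2-f(x_1)+f_0(x_1)\big)$$
takes $D$ locally onto $G^-$. Moreover,
$$
D\Psi\to I\quad\text{and}\quad B\to B(p)\qquad\text{in }L^\infty\text{ on discs shrinking to }p. \tag{10}
$$

### Step 1. The sector

We use the Mellin method. In logarithmic polar coordinates, a sector of opening $\theta$ becomes a strip of width $\theta$, and the Dirichlet integral is unchanged. At frequency $\xi\neq0$, the Dirichlet-to-Neumann matrix of the strip is
$$
n_\theta(\xi)=\frac{\xi}{\sinh\xi\theta}\begin{pmatrix}\cosh\xi\theta&-1\\-1&\cosh\xi\theta\end{pmatrix}.
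$$
It is positive definite, with determinant $\xi^2$.

Let $g$ be Lipschitz on the boundary of the sector, with compact support away from the vertex. Such functions are dense among compactly supported traces, because a point has zero $H^1$ capacity. Let $\hat g(\xi)\in\mathbb C^2$ be the unitary Fourier transform, in the variable $\log\rho$, of $(g(\rho\tau_1),g(\rho\tau_2))$.

The substitution $y=Tx$ turns the $B(p)$-energy on $G^-$ into $\sigma$ times the Dirichlet integral on a sector of opening $\omega'$. It shifts $\log\rho$ by $\log|T\tau_j|$ on the $j$th edge. Put
$$Z=\operatorname{diag}\big(|T\tau_1|^{-\mathrm i\xi},|T\tau_2|^{-\mathrm i\xi}\big),\qquad n'=Z^*n_{\omega'}Z.$$
Then
$$
\mathcal E^+(g)=\int_{\mathbb R}\hat g^*n_\theta\,\hat g\,d\xi,\qquad\mathcal E^-_{B(p)}(g)=\sigma\int_{\mathbb R}\hat g^*n'\hat g\,d\xi .
$$

Expanding the determinant gives $\det(n_\theta-\mu n')=\xi^2(\mu^2-2\Lambda(\xi)\mu+1)$, where
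$$
\Lambda(\xi)=\frac{\cosh\xi\theta\,\cosh\xi\omega'-\cos\xi\delta}{\sinh\xi\theta\,\sinh\xi\omega'}
=1+\frac{2\sinh^2\frac{\xi(\theta-\omega')}2+2\sin^2\frac{\xi\delta}2}{\sinh\xi\theta\,\sinh\xi\omega'} .
$$
The function $S(x)=\sinh x/x$ is at least $1$, increases with $|x|$, and satisfies $S(x/2)^2\le S(x)$. Since $|\theta-\omega'|\le\max(\theta,\omega')$, we get
$$S\big(\xi(\theta-\omega')/2\big)^2\le S(\xi\theta)S(\xi\omega').$$
Together with $|\sin x|\le|x|$, this yields
$$
1\le\Lambda(\xi)\le1+\frac{(\theta-\omega')^2+\delta^2}{2\theta\omega'}=\cosh d .
$$
Also $\Lambda(\xi)\to\cosh d$ as $\xi\to0$, and $\Lambda(\xi)\to1$ as $\xi\to\infty$. Hence the roots $\mu$, as $\xi\ne0$ varies, form a dense subset of $[\exp(-d),\exp d]$. In particular,
$$
\sigma^{-1}\exp(-d)\,\mathcal E^-_{B(p)}\le\mathcal E^+\le\sigma^{-1}\exp(d)\,\mathcal E^-_{B(p)} . \tag{11}
$$

### Step 2. The inclusion $\subset$ in (9)

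Given $\lambda\in\Sigma(B)$, take $p$ from Lemma 7. By (10), Lemma 8 applies on small discs about $p$, in both directions, with constants arbitrarily close to $1$. Then (11) shows that $\lambda$ lies in the interval belonging to $p$.

### Step 3. The inclusion $\supset$ in (9)

We build Weyl sequences from corner singularities, as [BZ] do in the isotropic case. Since $\Sigma(B)$ is closed, it suffices to treat $\lambda=\mu/\sigma$, where $n_\theta(\xi)c=\mu n'(\xi)c$ for some $\xi\ne0$ and some nonzero $c\in\mathbb C^2$.

Let $U=\rho^{\mathrm i\xi}\phi(\varphi)$, in polar coordinates $(\rho,\varphi)$, be the function that equals $c_j\rho^{\mathrm i\xi}$ on the $j$th edge, is harmonic in $G^+$, and solves $\operatorname{div}(B(p)\nabla U)=0$ in $G^-$. Its outward conormal derivatives on the two edges are $\rho^{\mathrm i\xi-1}n_\theta c$ from $G^+$ and $\sigma\rho^{\mathrm i\xi-1}n'c$ from $G^-$. Put $A_*=I$ in $G^+$ and $A_*=-\lambda B(p)$ in $G^-$. The fluxes then match, so
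$$\operatorname{div}(A_*\nabla U)=0\quad\text{weakly in }\mathbb R^2\setminus\{0\}.$$
The total flux of $A_*\nabla U$ through the circle of radius $\rho$ is independent of $\rho$ and is also a multiple of $\rho^{\mathrm i\xi}$. It is therefore zero.

Take a real nonzero $\chi\in C_c^\infty(-2,-1)$, and put
$$\chi_n=\chi(n^{-1}\log\rho),\qquad U_n=n^{-1/2}\chi_nU.$$
The supports of $U_n$ shrink to the vertex. We have $\|\nabla\chi_n\|_{L^2}=O(n^{-1/2})$, and $\|\nabla U_n\|_{L^2}$ tends to a positive limit. For any $v$ that is $H^1$ near the vertex,
$$
\int A_*\nabla U_n\cdot\overline{\nabla v}=n^{-1/2}\int\big(UA_*\nabla\chi_n\cdot\overline{\nabla v}-\bar v\,A_*\nabla U\cdot\nabla\chi_n\big).
$$
Because the flux vanishes and $\chi_n$ is radial, in the last term we may subtract from $v$ its mean over each circle. Since $|U|\le C$ and $|\nabla U|\le C/\rho$, Poincaré's inequality on circles bounds the right side by $Cn^{-1}\|\nabla v\|_{L^2}$.

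By (10), $u_n=U_n\circ\Psi$ is a singular sequence in $H^1_\alpha(\mathcal C)$ with $\|a_\lambda(u_n,\cdot)\|\to0$, where
$$a_\lambda(u,v)=\langle u,v\rangle_{H^1(D^e)}-\lambda\, b(u,v).$$
So $a_\lambda$ is not Fredholm.

Finally, split $H^1_\alpha(\mathcal C)$ into $H_0^1(D)$, $H_0^1(D^e)$, and the space of functions that are minimizers on both sides. The form $a_\lambda$ is block diagonal for this splitting. Its first two blocks are invertible, and the third is $e-\lambda i_B$. Hence $\lambda\in\Sigma(B)$. This proves (9) and Theorem 3. ∎
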